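\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\clos}{\operatorname{clos}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{Far fields of patterns on unbounded domains;\\
inheritance of orbital and asymptotic stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The co-solutions of a pattern are the local limits of its images under a
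noncompact symmetry group. Ashwin and Melbourne proved that Lyapunov stability
in a global norm passes to co-solutions in a weakened form, and in full if the
co-solution has cocompact isotropy. We remove the isotropy condition.

Our main result, for Euclidean-equivariant semiflows, starts from much weaker
hypotheses. If nearby solutions stay close to some separable set, or in
dimensions one and two to a group orbit, then all co-solutions at infinity are
stable in the supremum norm. If nearby solutions merely converge to such a set,
then these co-solutions are uniformly asymptotically stable. This leads to a
characterisation of asymptotically orbitally stable relative equilibria: they
are the patterns with a locally asymptotically stable core and a homogeneous,
attracting far field. In dimension three and higher the characterisation
assumes a mild condition on the group orbit. No smoothness or spectral
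hypotheses are used.
\end{abstract}

\section{Introduction}

Many patterns on unbounded domains consist of a core surrounded by something
simpler. A front connects two rest states, and a spiral wave resembles rolls
far from its tip. For the linearised problem, the role of this far field is
well understood, since it determines the essential spectrum \cite{Hen}. It is
less clear what nonlinear stability of the whole pattern says about nonlinear
stability of the far field, particularly when there is no spectral gap.

Ashwin and Melbourne \cite{AM} gave a general framework for this question. They
consider an equivariant semiflow with a strong (global) norm and a weak (local)
norm, and call $v_0$ a \emph{co-solution} of $u_0$ if it lies in the weak
closure of the group orbit of $u_0$. A pattern is \emph{ss-stable} if strongly
small perturbations stay strongly small, and \emph{sw-stable} if they stay
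weakly small. Their main theorem \cite[Theorem~4.2]{AM} says that co-solutions
of an ss-stable pattern are sw-stable. Under one more hypothesis on the norms,
co-solutions with cocompact isotropy are ss-stable \cite[Theorem~4.4]{AM}.
Asymptotic stability is left there as a question. The assumption of
ss-stability is also restrictive. The usual notion for relative equilibria is
orbital stability, and a travelling spot in an isotropic plane, for instance,
is never ss-stable.

Later work on stability in the supremum norm has concentrated on particular
patterns. Wave trains \cite{dR} and planar fronts \cite{dRvW} in
reaction-diffusion systems are ss-stable under spectral hypotheses. In contrast
to fronts on the line \cite{Sat,Hen}, planar fronts fail to be asymptotically
orbitally stable. This was shown for scalar equations in \cite{MNT,RR}, and for
spectrally stable fronts in systems by de Rijk and van Winden \cite{dRvW},
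using a Hamilton--Jacobi approximation of the interface. We know of no later
strengthening of the general theorems of \cite{AM}.

In this paper we prove the following. The first statement holds in the abstract
setting of \cite{AM}, and the others for bounded continuous patterns on $\R^n$.
\begin{itemize}
\item Every co-solution of an ss-stable pattern is ss-stable, whatever its
isotropy (Theorem~\ref{thm-noloss}).
\item For the co-solutions at infinity, it is enough that solutions near $u_0$
stay close to a \emph{thin} set. Thin sets include all finite-dimensional
manifolds and, for $n\le2$, all group orbits of uniformly continuous patterns.
Convergence to a thin set, with no stability or uniformity assumed, makes these
co-solutions uniformly asymptotically stable (Theorem~\ref{thm-main}).
\item A relative equilibrium or relative periodic orbit whose neighbourhood is
attracted to a thin set must converge at spatial infinity to attracting
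homogeneous equilibria. If its far field is not homogeneous, generic
perturbations do not decay at all (Theorem~\ref{thm-rigid}).
\item Conversely, a relative equilibrium with an attracting homogeneous far
field is orbitally stable, or asymptotically orbitally stable, in the strong
norm as soon as it is so in the weak norm (Theorem~\ref{thm-converse}).
\end{itemize}

The first statement is a short limiting argument, of the kind used for limiting
equations in nonautonomous dynamics \cite{Sell}. The second is the heart of the
paper. Its idea is that there is room at infinity to test every perturbation of
every co-solution with a single initial condition. Placing data at widely
separated sites is a familiar device; it is used in \cite{BM} to show that
attractivity implies stability for a class of linear discrete systems. We
combine it with a category argument of the type known from work on joint
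continuity and fragmentability \cite{Nam,JR}, and with a separate argument for
rotations, which act discontinuously in the supremum norm.

Section~\ref{sec-setting} sets out the hypotheses, and
Section~\ref{sec-far} introduces far fields and thin sets. The inheritance
theorems are proved in Section~\ref{sec-inherit}, and attracting patterns are
classified in Section~\ref{sec-attract}. Section~\ref{sec-discuss} discusses
what remains open.

\section{Equivariant semiflows with two norms}\label{sec-setting}

\subsection{The abstract setting}

Let $\cB$ be a vector space with norms $\|.\|_s$ and $\|.\|_w$, on which a
group $\Gamma$ acts linearly, and let $\Phi_t$, $t\ge0$, be a semiflow on
$\cB$. Put $\|u\|_*=\sup_{\gamma\in\Gamma}\|\gamma u\|_w$. We use the following
hypotheses.
\begin{itemize}
\item[(A1)] $\|u\|_w\le\|u\|_s$ for all $u$. Each $\gamma\in\Gamma$ is an
isometry of the strong norm and is bounded in the weak norm.
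\item[(A2)] Each $\Phi_t$ commutes with $\Gamma$ and is weakly continuous on
strongly bounded sets.
\item[(A3)] There is an $L$ such that $\|u\|_s\le L\|u\|_*$ for all $u$.
\end{itemize}
Hypotheses (A1) and (A2) are among the standing assumptions of \cite{AM}. By
scaling, (A3) is equivalent to their additional hypothesis (H4).

We write $B_\delta(u)=\{z\in\cB:\|z-u\|_s\le\delta\}$. The symbols $\dist$ and
$\diam$, and the word \emph{separable}, always refer to the strong norm.

\subsection{The Euclidean setting}\label{sec-euclid}

Let $\cB$ be the space of bounded continuous functions $u:\R^n\to\R^\ell$, with
\[
\|u\|_s=\sup_x|u(x)|,\qquad
\|u\|_w=\sup_x\rho(x)|u(x)|,\qquad \rho(x)=(1+|x|^2)^{-1}.
\]
On strongly bounded sets, weak convergence is locally uniform convergence. Let
$\Gamma=K\ltimes\R^n$, where $K$ is a closed subgroup of ${\bf O}(n)$. An
element $\gamma=(A,a)$ acts by $\gamma x=Ax+a$ and
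$(\gamma u)(x)=\chi(A)u(\gamma^{-1}x)$, where $\chi$ is a continuous orthogonal
representation of $K$. Translations are written $\tau_xu=u(\cdot+x)$. The
inequality
\begin{equation}\label{eq-peetre}
\rho(x)\le2(1+|x-y|^2)\rho(y)
\end{equation}
gives (A1), and (A3) holds with $L=1$. In this setting we always assume:
\begin{itemize}
\item[(E1)] Each $\Phi_t$ commutes with $\Gamma$ and is strongly continuous.
The map $(t,u)\mapsto\Phi_tu$ is weakly continuous when $u$ is restricted to a
strongly bounded set.
\end{itemize}
The next hypothesis is used only where it is mentioned.
\begin{itemize}
\item[(E2)] Each $\Phi_t$ is uniformly weakly continuous on strongly bounded
sets.
\end{itemize}

Each ball $B_\delta(u_0)$ is a complete metric space under the weak norm. We
say that a property holds for \emph{generic} $u\in B_\delta(u_0)$ if it fails
only on a meagre subset of this space.

\subsection{An example: reaction-diffusion systems}\label{sec-rd}

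Consider mild solutions of
\begin{equation}\label{eq-rd}
u_t=Q\Delta u+f(u),
\end{equation}
where $Q$ is symmetric positive definite, $f$ is globally Lipschitz, and both
commute with $\chi$. By \eqref{eq-peetre},
$\|e^{tQ\Delta}u\|_w\le C(1+t)\|u\|_w$. Gronwall's inequality then shows that
$\Phi_t$ is Lipschitz in each of the two norms, uniformly on bounded time
intervals. Solutions are locally uniformly continuous in time, so (E1) and (E2)
hold. For $t>0$, the gradient estimate for the heat kernel shows that $\Phi_t$
maps strongly bounded sets to bounded, uniformly Lipschitz sets.

A locally Lipschitz $f$ can be cut off outside a large ball. This does not
affect the stability or asymptotic stability, orbital or otherwise, of a
bounded solution.

\section{Co-solutions and the far field}\label{sec-far}

The set of co-solutions of $u_0$ is $\cH(u_0)=\clos_w(\Gamma u_0)$. For the
rest of this section we work in the Euclidean setting. A pattern is
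\emph{regular} if it is uniformly continuous.

\begin{defn}
The \emph{far field} $\cF(u_0)$ is the set of weak limits of sequences
$\gamma_ku_0$ with $|\gamma_k^{-1}0|\to\infty$.
\end{defn}

\begin{lemma}\label{lem-basic}
Let $u_0$ be regular.
\begin{itemize}
\item[(a)] $\cH(u_0)$ is weakly compact and uniformly equicontinuous, and
$\cH(u_0)=\Gamma u_0\cup\cF(u_0)$. The far field is nonempty and
$\Gamma$-invariant, $\cF(\gamma u_0)=\cF(u_0)$, and
$\Phi_t\cF(u_0)=\cF(\Phi_tu_0)$.
\item[(b)] Each $\Phi_tu_0$ is regular, and $t\mapsto\Phi_tu_0$ is strongly
continuous.
\item[(c)] Given $M,T,\epsilon>0$, there are $R,\eta>0$ with the following
property. If $v\in\cH(u_0)$, $\|z\|_s\le M$, and $|z-v|\le\eta$ on the ball of
radius $R$ about $x$, then $|\Phi_tz(x)-\Phi_tv(x)|\le\epsilon$ for
$0\le t\le T$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) All images of $u_0$ share a bound and a modulus of continuity, so the
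Arzel\`a--Ascoli theorem gives compactness. If $\gamma_k^{-1}0$ is bounded, a
subsequence of $\gamma_k$ converges in $\Gamma$, which gives the decomposition.
The invariance statements follow from the definition. If $\gamma_ku_0\to v$
weakly, then $\gamma_k\Phi_tu_0\to\Phi_tv$ weakly. Since every sequence
$\gamma_ku_0$ has a convergent subsequence, this proves
$\Phi_t\cF(u_0)=\cF(\Phi_tu_0)$.

(b) We have $\Phi_tu_0(x+y)=(\Phi_t\tau_xu_0)(y)$, and the map
$(t,v,y)\mapsto\Phi_tv(y)$ is uniformly continuous on the compact set
$[0,T]\times\cH(u_0)\times\{|y|\le1\}$.

(c) By translation we may take $x=0$. If the claim fails, there are
counterexamples $v_k,z_k,t_k$ with $R=k$ and $\eta=1/k$. Along a subsequence,
$t_k\to t$ and $v_k\to v$ weakly. Then $z_k\to v$ weakly too. By (E1), both
$\Phi_{t_k}z_k(0)$ and $\Phi_{t_k}v_k(0)$ tend to $\Phi_tv(0)$, a
contradiction.
\end{proof}

Thus the far field contains every co-solution outside the group orbit. The far
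field of a spot on a uniform background, or of a front between uniform states
on the line, consists of constants. That of an Archimedean spiral or a target
pattern contains rolls. A periodic pattern lies in its own far field, as does a
planar front when $n\ge2$.

\subsection{Thin sets}

We shall measure stability by the distance to a set $\cM$, typically a group
orbit. Rotations can make such an orbit nonseparable: rolls in different
directions are a fixed distance apart. The following definition allows for
this.

\begin{defn}
A nonempty set $\cM\subset\cB$ is \emph{thin} if one of the following holds.
\begin{itemize}
\item[(T1)] $\cM$ is separable.
\item[(T2)] $n\le2$ and $\cM=\Gamma\cS$, where $\cS$ is a separable set of
regular patterns.
\item[(T3)] $\cM=\Gamma\cS$, where $\cS$ is separable and, for some $r_0>0$,
the set $\Gamma m\cap B_{r_0}(m)$ is separable for every $m\in\cS$.
\end{itemize}
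In the first two cases we put $r_0=\infty$.
\end{defn}

\begin{rmk}\label{rmk-thin}
(a) Any strongly continuous image of a second countable manifold satisfies
(T1). By Lemma~\ref{lem-basic}(b), so does the trajectory of a regular pattern
together with all its translates. For $n\le2$, the union of the group orbits
along such a trajectory satisfies (T2).

(b) In any dimension, $\Gamma u_0$ satisfies (T3) if its intersection with a
strong neighbourhood of $u_0$ is a finite-dimensional manifold.

(c) Let $u_0(x)=\phi(e\cdot x)$ be regular and nonconstant, with $|e|=1$, and
write $\osc\phi$ for the diameter of the range of $\phi$. If $Ae\ne\pm e$, then
$Ae\cdot x$ takes all values while $e\cdot x$ is held fixed, so
$\|\gamma u_0-u_0\|_s\ge\frac12\osc\phi$. The remaining images have the form
$\chi(A)\phi(\pm e\cdot x+b)$ and form a separable set. Hence planar fronts and
wave trains satisfy (T3) in every dimension.
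\end{rmk}

\section{Inheritance of stability}\label{sec-inherit}

Define
\[
\omega(u_0;\delta,t)=\sup_{u\in B_\delta(u_0)}\|\Phi_tu-\Phi_tu_0\|_s .
\]
Then $u_0$ is ss-stable if and only if $\sup_t\omega(u_0;\delta,t)\to0$ as
$\delta\to0$. We begin in the abstract setting.

\begin{thm}\label{thm-noloss}
Assume (A1) and (A2), and let $v_0\in\cH(u_0)$. Then
\[
\|\Phi_tv-\Phi_tv_0\|_*\le\omega(u_0;\delta,t)
\quad\text{for all $v\in B_\delta(v_0)$ and $t\ge0$.}
\]
If (A3) also holds, then $\omega(v_0;\delta,t)\le L\,\omega(u_0;\delta,t)$. In
particular, every co-solution of an ss-stable pattern is then ss-stable.
\end{thm}

\begin{proof}
Let $\gamma_ku_0\to v_0$ weakly, let $p=v-v_0$, and fix $g\in\Gamma$. By (A1)
and equivariance,
\[
\|g(\Phi_t(\gamma_ku_0+p)-\Phi_t(\gamma_ku_0))\|_w
\le\|\Phi_t(u_0+\gamma_k^{-1}p)-\Phi_tu_0\|_s\le\omega(u_0;\delta,t).
\]
By (A2) and the weak boundedness of $g$, the left side converges to
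$\|g(\Phi_tv-\Phi_tv_0)\|_w$. Now take the supremum over $g$.
\end{proof}

This contains Theorems~4.2 and~4.4 of \cite{AM}. From now on we work in the
Euclidean setting, and $u_0$ is regular. The stability of its far field is
measured by
\[
D(\delta,t)=\sup_{v\in\cF(u_0)}\diam\Phi_tB_\delta(v)\in[0,\infty].
\]
The far field is \emph{uniformly stable} if $\sup_tD(\delta,t)\to0$ as
$\delta\to0$. This makes all its members ss-stable, with a common modulus. It
is \emph{uniformly asymptotically stable} if in addition $D(\delta,t)\to0$ as
$t\to\infty$ for some $\delta>0$.

A weakly open set places almost no restriction on what happens far away. The
next lemma exploits this.

\begin{lemma}\label{lem-patch}
Let $O$ be a nonempty, relatively weakly open subset of $B_\delta(u_0)$, and
let $d<D(\delta,t)$. There are $u_k',u_k''\in O$ and points $x_k$ with
$|x_k|\to\infty$ such that:
\begin{itemize}
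\item[(a)] $|\Phi_tu_k'(x_k)-\Phi_tu_k''(x_k)|>d$ for all $k$.
\item[(b)] For each $\eta>0$ there is an $R>0$, independent of $k$, such that
$|\Phi_tu_k'(x)-\Phi_tu_k''(x)|\le\eta$ whenever $|x-x_k|\ge R$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\cF(u_0)$ is translation invariant, there are $v\in\cF(u_0)$ and
$p,q\in B_\delta(0)$ with
\begin{equation}\label{eq-pq}
|\Phi_t(v+p)(0)-\Phi_t(v+q)(0)|>d .
\end{equation}
Compactly supported functions are weakly dense in $B_\delta(0)$. So we may take
$p$ and $q$ compactly supported, and we may choose $u^*=u_0+p^*\in O$ with
$p^*$ compactly supported. Let $\gamma_ku_0\to v$ weakly, where
$x_k=\gamma_k^{-1}0$ tends to infinity, and set
\[
u_k'=u^*+\gamma_k^{-1}p,\qquad u_k''=u^*+\gamma_k^{-1}q .
\]
The added terms are supported in a ball of fixed radius about $x_k$. For large
$k$ this ball misses the support of $p^*$, so $u_k',u_k''\in B_\delta(u_0)$.
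Both sequences converge weakly to $u^*$, and hence eventually lie in $O$.

Moreover, $\gamma_ku_k'\to v+p$ and $\gamma_ku_k''\to v+q$ weakly. By
equivariance and \eqref{eq-pq}, statement (a) holds for large $k$, and we
discard the earlier terms. Statement (b) follows from
Lemma~\ref{lem-basic}(c), applied to the regular pattern $u^*$.
\end{proof}

\begin{thm}\label{thm-generic}
Let $\cM$ be thin, let $\delta>0$ and $t\ge0$, and write $D=D(\delta,t)$. For
generic $u\in B_\delta(u_0)$,
\[
\dist(\Phi_tu,\cM)\ \ge\
\begin{cases}
D/2 & \text{in case (T1)},\\
D/8 & \text{in case (T2)},\\
\min\{D,r_0\}/2 & \text{in case (T3)}.
\end{cases}
\]
\end{thm}

\begin{proof}
\emph{Case (T1).} For $m\in\cB$ and $r<D/2$, the set
$\{u\in B_\delta(u_0):\|\Phi_tu-m\|_s\le r\}$ is weakly closed. Its image under
$\Phi_t$ has diameter at most $2r<D$, so it has empty interior by
Lemma~\ref{lem-patch}(a). The set where $\dist(\Phi_tu,\cM)<D/2$ is covered by
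such sets, with $r$ rational and $m$ in a countable dense subset of $\cM$. It
is therefore meagre.

\emph{Reduction of the other cases.} As $\Gamma$ acts by isometries, we may
replace $\cS$ by a countable dense subset. So fix $m\in\cS$ and $r>0$ smaller
than the claimed bound. It suffices to show that $Z(\Gamma)$ is meagre, where
\[
Z(N)=\{u\in B_\delta(u_0):\|\Phi_tu-\gamma m\|_s\le r
\text{ for some }\gamma\in N\}.
\]
If $N$ is compact, then $Z(N)$ is weakly closed: pass to a convergent
subsequence in $N$ and take pointwise limits. Let $N$ be a compact
neighbourhood of the identity, to be chosen below. Countably many sets $Ng$
cover $\Gamma$, so it suffices to show that each $Z(Ng)$ has empty interior.
Suppose instead that $Z(Ng)$ contains a nonempty, relatively weakly open set
$O$. We may take $O$ convex.

\emph{Case (T3).} Here any $N$ will do. Call two points of $\Gamma m$
equivalent if they are joined by a finite chain in $\Gamma m$ with steps
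shorter than $r_0$. Every ball of radius $r_0$ centred on $\Gamma m$ meets
$\Gamma m$ in a separable set. Hence the points of $\Gamma m$ at distance less
than $r_0$ from a separable subset of $\Gamma m$ again form a separable set. By
induction on the length of the chain, every equivalence class is separable.

For $u\in O$, choose $z(u)\in\Gamma m$ within distance $r$ of $\Phi_tu$. Since
$2r<r_0$ and $\Phi_t$ is strongly continuous, the class of $z(u)$ is locally
constant in the strong topology. By convexity it is a single class $\cM_0$.
Thus $\dist(\Phi_tu,\cM_0)\le r<D/2$ throughout $O$. Since $O$ is not meagre,
this contradicts case (T1).

\emph{Case (T2).} If $n=1$, then $K$ is finite, so $\cM$ is separable and case
(T1) applies. Let $n=2$. Choose $r'>r$ and $d,\eta>0$ with
\begin{equation}\label{eq-choice}
8r'+3\eta<d<D .
\end{equation}
Since $m$ is regular, we can choose $N$ so small that every $h=(A,a)\in N$ has
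$A\in{\bf SO}(2)$ and $\|hz-z\circ A^{-1}\|_s\le r'-r$ for all $z\in\Gamma m$.
Put $U=gm$. Then for each $u\in O$ there is a rotation $A$ with
$\|\Phi_tu-U\circ A\|_s\le r'$.

Take $u_k',u_k'',x_k,R$ from Lemma~\ref{lem-patch}, and let $A_k',A_k''$ be the
corresponding rotations. Put $A_k=A_k''(A_k')^{-1}$ and $y_k=A_k'x_k$. Then
$|y_k|\to\infty$, and
\begin{align}
|U(A_ky_k)-U(y_k)|&>d-2r', \label{eq-big}\\
|U(A_ky)-U(y)|&\le2r'+\eta\quad\text{whenever }|y-y_k|\ge R. \label{eq-small}
\end{align}
So $A_k$ is an approximate symmetry of $U$ except near $y_k$. We use $A_1$ to
go round this exceptional ball.

By \eqref{eq-big}, $A_1$ is a nontrivial rotation of the plane. Hence, for
large $k$, we have $|A_1y_k-y_k|\ge R$, and both $y_k$ and $A_ky_k$ are at
distance at least $R$ from $y_1$. Since $A_1A_k=A_kA_1$, three applications of
\eqref{eq-small} give
\begin{align*}
|U(A_ky_k)-U(y_k)|
&\le|U(A_ky_k)-U(A_1A_ky_k)|+|U(A_kA_1y_k)-U(A_1y_k)|\\
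&\qquad+|U(A_1y_k)-U(y_k)|\\
&\le6r'+3\eta .
\end{align*}
Together with \eqref{eq-big}, this contradicts \eqref{eq-choice}.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm-main}
Let $u_0$ be regular and let $\cM$ be thin.
\begin{itemize}
\item[(a)] Suppose that for each $\epsilon>0$ there is a $\delta>0$ such that
$\dist(\Phi_tu,\cM)\le\epsilon$ for all $u\in B_\delta(u_0)$ and $t\ge0$. Then
the far field of $u_0$ is uniformly stable.
\item[(b)] Suppose that $\dist(\Phi_tu,\cM)\to0$ as $t\to\infty$ for each $u$
in a nonmeagre subset of some ball $B_\delta(u_0)$. Then $D(\delta,t)\to0$, and
the far field is uniformly asymptotically stable.
\item[(c)] If each of the solutions in (b) converges exponentially, at a rate
that may depend on $u$, then there is a $\beta>0$ such that
$D(\delta,t)\le e^{-\beta t}$ for all large $t$.
\end{itemize}
\end{thm}

\begin{proof}
In all three cases of Theorem~\ref{thm-generic}, generic $u$ satisfy
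\begin{equation}\label{eq-generic}
\dist(\Phi_tu,\cM)\ge\tfrac18\min\{D(\delta,t),r_0\}.
\end{equation}

(a) By Baire's theorem, for each $t$ some $u\in B_\delta(u_0)$ satisfies
\eqref{eq-generic}. If $8\epsilon<r_0$, it follows that
$D(\delta,t)\le8\epsilon$ for all $t$.

(b) Let $t_j\to\infty$. Generic $u$ satisfy \eqref{eq-generic} at all the times
$t_j$, so some $u$ in the given nonmeagre set does. Hence $D(\delta,t_j)\to0$,
and so $D(\delta,t)\to0$. Given $\epsilon>0$, choose $T$ with
$D(\delta,t)\le\epsilon$ for $t\ge T$. By Lemma~\ref{lem-basic}(c), there is a
$\delta'\le\delta$ with $D(\delta',t)\le\epsilon$ for $t\le T$. As $D$ is
nondecreasing in its first argument, $\sup_tD(\delta',t)\le\epsilon$.

(c) Otherwise there are $t_j\ge j$ with $D(\delta,t_j)>e^{-t_j/j}$. A solution
that satisfies \eqref{eq-generic} at all these times cannot converge
exponentially. As in (b), the given set contains such a solution, a
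contradiction.
\end{proof}

\begin{rmk}\label{rmk-main}
(a) Taking $\cM=\Gamma u_0$ shows that orbital stability of a relative
equilibrium implies ss-stability of its far field, provided that the orbit is
thin. For example, an orbitally stable spiral in the plane has ss-stable rolls.
For $n\le2$, Remark~\ref{rmk-thin}(a) allows time shifts as well, so the same
conclusion holds for meandering spirals and target patterns.

(b) The conclusion does not extend to $u_0$ itself. Consider a travelling spot
in the plane, with $\chi$ trivial and $K\supset{\bf SO}(2)$. A slightly rotated
copy is strongly close at first, but moves off along a different ray. So the
spot is not ss-stable, even if it is orbitally stable. Neither \cite{AM} nor
Theorem~\ref{thm-noloss} gives information about its background, whereas
Theorem~\ref{thm-main} does.

(c) Suppose that $u_0\in\cF(u_0)$, as for constant and periodic patterns, and
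take $\cM$ to be the trajectory of $u_0$. Part (b) of the theorem shows that if
$u_0$ attracts a strong neighbourhood, then it is ss-stable and attracts
uniformly. For ordinary differential equations, attraction does not imply
stability.

(d) Attraction of localised perturbations is not enough. For the heat equation
with $u_0=0$, these all decay, but $D(\delta,t)=2\delta$. The same example,
with $\cM=\{0\}$, shows that the constant $1/2$ in case (T1) of
Theorem~\ref{thm-generic} is optimal.
\end{rmk}

For smoothing semiflows such as \eqref{eq-rd}, the quantity $D$ is determined
exactly by the dynamics near $u_0$. Recall that the Kuratowski measure of
noncompactness $\alpha(X)$ is the infimum of the $d$ such that $X$ is covered
by finitely many sets of diameter at most $d$. The following is a nonlinear
counterpart of the formula for the essential norm of a band-dominated operator
in terms of its limit operators \cite{HLS}.

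\begin{prop}
Assume (E2), and suppose that $\Phi_tB_\delta(u_0)$ is bounded and
equicontinuous. Then $\alpha(\Phi_tB_\delta(u_0))=D(\delta,t)$.
\end{prop}

\begin{proof}
Suppose that finitely many sets of diameter at most $d$ cover the image. The
weak closures of their preimages cover $B_\delta(u_0)$, and their images still
have diameter at most $d$. One of these closures has interior, so
$D(\delta,t)\le d$ by Lemma~\ref{lem-patch}(a).

Conversely, let $|x_k|\to\infty$ and $p_k,q_k\in B_\delta(0)$. Along a
subsequence, $\tau_{x_k}u_0\to v\in\cF(u_0)$ weakly. By (E2),
\[
|\Phi_t(u_0+p_k)(x_k)-\Phi_t(u_0+q_k)(x_k)|
=|\Phi_t(v+\tau_{x_k}p_k)(0)-\Phi_t(v+\tau_{x_k}q_k)(0)|+o(1),
\]
and the first term on the right is at most $D(\delta,t)$. So, given
$\epsilon>0$, any two elements of the image differ by at most
$D(\delta,t)+\epsilon$ outside some fixed ball. By the Arzel\`a--Ascoli
theorem, the image splits into finitely many sets whose elements differ by at
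most $\epsilon$ on that ball.
\end{proof}

\section{Patterns that attract}\label{sec-attract}

Suppose that $u_0$ is regular and $\Phi_Tu_0\in\Gamma u_0$ for some $T>0$. This
describes relative periodic orbits. For a relative equilibrium it holds for
every $T$. We say that $u_0$ has \emph{limits at infinity} if $u_0(x)$
converges as $|x|\to\infty$ when $n\ge2$, or as $x\to+\infty$ and as
$x\to-\infty$ when $n=1$. We identify constant patterns with points of
$\R^\ell$.

\begin{thm}\label{thm-rigid}
Let $u_0$ be regular with $\Phi_Tu_0\in\Gamma u_0$, let $\cM$ be thin, and put
$\mu=\sup_{v\in\cF(u_0)}\osc v$.
\begin{itemize}
\item[(a)] If $0<\delta<\mu$, then $D(\delta,jT)\ge\delta$ for all integers
$j\ge0$. Hence generic $u\in B_\delta(u_0)$ satisfy
$\dist(\Phi_{jT}u,\cM)\ge\frac18\min\{\delta,r_0\}$ for all $j\ge0$.
\item[(b)] If $\dist(\Phi_tu,\cM)\to0$ for all $u$ in some ball
$B_\delta(u_0)$, then $u_0$ has limits at infinity. These limits are equilibria
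and are uniformly asymptotically stable.
\end{itemize}
\end{thm}

\begin{proof}
Write $\cF=\cF(u_0)$. By Lemma~\ref{lem-basic}(a), $\Phi_T\cF=\cF$.

(a) Let $\mu(h)=\sup\{\|\tau_av-v\|_s:v\in\cF,\ |a|\le h\}$. This function is
nondecreasing and subadditive, and it tends to $0$ as $h\to0$ by
equicontinuity. So it is continuous. It tends to $\mu$ as $h\to\infty$, and
hence $\mu(h)=\delta$ for some $h$. Then $\tau_av\in B_\delta(v)$ for all
$v\in\cF$ and $|a|\le h$. Since $\Phi_{jT}$ commutes with translations and maps
$\cF$ onto itself,
\[
D(\delta,jT)\ge\sup_{v\in\cF,\ |a|\le h}\|\tau_a\Phi_{jT}v-\Phi_{jT}v\|_s
=\mu(h)=\delta .
\]
The second assertion follows from \eqref{eq-generic}.

(b) By Theorem~\ref{thm-main}(b), the far field is uniformly asymptotically
stable and $D(\delta,t)\to0$. Applying (a) with small radii shows that $\mu=0$.
So $\cF$ is a bounded set of constants, and it is covered by finitely many
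balls $B_\delta(v_1),\dots,B_\delta(v_J)$ with $v_i\in\cF$. For every $j$, the
set $\cF=\Phi_{jT}\cF$ is then covered by $J$ sets of diameter at most
$D(\delta,jT)$. Letting $j\to\infty$ shows that $\cF$ has at most $J$ points.

Every limit point of $u_0(x)$ as $|x|\to\infty$ lies in the finite set $\cF$.
The set $\{|x|\ge R\}$ is connected if $n\ge2$ and has two components if $n=1$.
Therefore $u_0$ has limits at infinity, and they lie in $\cF$.

Finally, $\Phi_T$ permutes $\cF$, so each $c\in\cF$ is periodic with some
period $T'$. For all small $\sigma>0$ we have $\Phi_\sigma c\in B_\delta(c)$,
and so
\[
\|\Phi_\sigma c-c\|_s=\|\Phi_{jT'}\Phi_\sigma c-\Phi_{jT'}c\|_s
\le D(\delta,jT')\to0 .
\]
Hence $c$ is an equilibrium.
\end{proof}

\begin{cor}\label{cor-rd}
Let $u_0$ be a relative equilibrium of \eqref{eq-rd} whose far field contains a
nonconstant pattern, and let $\cM$ be thin. For all small $\delta$ and generic
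$u\in B_\delta(u_0)$,
\[
\inf_{t>0}\dist(\Phi_tu,\cM)\ge\delta/8 .
\]
\end{cor}

\begin{proof}
By smoothing, $u_0$ is regular. Theorem~\ref{thm-rigid}(a) gives the bound at
all positive rational times. By smoothing and Lemma~\ref{lem-basic}(b),
$t\mapsto\Phi_tu$ is strongly continuous for $t>0$.
\end{proof}

\begin{rmk}
(a) It follows that no reaction-diffusion system has an asymptotically
orbitally stable wave train or planar front in any dimension $n\ge2$, or such a
wave train on the line. In the plane, the same is true of hexagons and
Archimedean spirals and, by Theorem~\ref{thm-rigid}(b), of target patterns.
Nor can any finite-dimensional manifold attract a strong neighbourhood of one
of these patterns. For such patterns, the obstruction to an attracting
finite-dimensional reduction in the supremum norm, as constructed in \cite{SSW}
under a spectral gap, is thus not a matter of technique.

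(b) For spectrally stable planar fronts, \cite{dRvW} constructs arbitrarily
small perturbations whose distance from the translates of the front has
positive upper limit. Corollary~\ref{cor-rd} needs no spectral hypothesis. It
applies to generic perturbations and to every thin set, and it gives a lower
bound of the order of $\delta$ at all times.

(c) Nothing is gained by restricting to uniformly continuous initial data.
If $\Phi_1u_0=gu_0$ and $u\in B_\delta(u_0)$, then $g^{-1}\Phi_1u$ is regular
and lies in $B_{C\delta}(u_0)$. Its distance from $\Gamma u_0$ at time $t$
equals that of $u$ at time $t+1$.
\end{rmk}

We turn to the converse. Let $u_0$ be a regular relative equilibrium and put
\[
e_s(z)=\inf_{\gamma\in\Gamma}\|\gamma z-u_0\|_s=\dist(z,\Gamma u_0),\qquad
e_w(z)=\inf_{\gamma\in\Gamma}\|\gamma z-u_0\|_w .
\]
We call $u_0$ \emph{orbitally ss-stable} if for each $\epsilon>0$ there is a
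$\delta>0$ such that $e_s(\Phi_tu)\le\epsilon$ for all $u\in B_\delta(u_0)$ and
$t\ge0$. We add the word \emph{asymptotically} if also $e_s(\Phi_tu)\to0$ for
all $u$ in some ball about $u_0$. The \emph{sw} versions use $e_w$ in place of
$e_s$. They ask only that a good copy of the core of $u_0$ can be found
somewhere at each time. An equilibrium $c$ is \emph{attracting} if
$\|\Phi_tu-c\|_s\to0$ for all $u$ in some ball about $c$.

\begin{thm}\label{thm-converse}
Assume (E2). Let $u_0$ be a regular relative equilibrium that has limits at
infinity, and suppose that these limits are attracting equilibria. If $u_0$ is
orbitally sw-stable, then it is orbitally ss-stable. If it is asymptotically
orbitally sw-stable, then it is asymptotically orbitally ss-stable.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm-main}(b) to each limit $c$, with $\cM=\{c\}$. This shows
that $c$ is ss-stable, and gives a $\delta_0>0$ such that
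$\omega(c;\delta_0,t)\to0$ for each limit. If $u_0$ is constant, we are done.
Otherwise choose $x_1,x_2$ with $b=|u_0(x_1)-u_0(x_2)|>0$, and $R_0$ with
$|x_1|,|x_2|\le R_0$.

We claim that if $0<3\epsilon<\min\{b,\delta_0\}$, then there are $T,\eta>0$
such that
\begin{equation}\label{eq-step}
e_s(z)<\delta_0\ \text{ and }\ e_w(\Phi_Tz)<\eta
\quad\text{imply}\quad e_s(\Phi_Tz)\le3\epsilon .
\end{equation}
Since $e_s$ and $e_w$ are $\Gamma$-invariant, we may assume that $z=u_0+p$ with
$\|p\|_s\le\delta_0$. Choose $T>0$ with $\omega(c;\delta_0,T)\le\epsilon/4$ for
each limit $c$. As $x$ goes to infinity in the direction of the limit $c$, we
have $\tau_xu_0\to c$ weakly. By (E2), there is an $R$, independent of $p$,
such that for these $x$ with $|x|\ge R$,
\[
|\Phi_Tz(x)-c|\le
\|\Phi_T(\tau_xu_0+\tau_xp)-\Phi_T(c+\tau_xp)\|_w+\epsilon/4\le\epsilon/2 .
\]
After increasing $R$, both $\Phi_Tz$ and $u_0$ oscillate by at most $\epsilon$
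on each component of $\{|x|\ge R\}$. Put $R'=2R+R_0$ and
$\eta=\epsilon/(1+R'^2)$.

Suppose that $W=\gamma\Phi_Tz$ satisfies $\|W-u_0\|_w<\eta$. Then
$|W-u_0|\le\epsilon$ on $\{|x|\le R'\}$. Also, $W$ oscillates by at most
$\epsilon$ on each component of $\Omega=\{|x-\gamma0|\ge R\}$. Since
$|W(x_1)-W(x_2)|\ge b-2\epsilon>\epsilon$, the ball $\{|x|\le R_0\}$ is not
contained in $\Omega$. Hence $|\gamma0|<R+R_0$, and
$\{|x|\ge R'\}\subset\Omega$. On each component of $\{|x|\ge R'\}$, therefore,
$W$ and $u_0$ each oscillate by at most $\epsilon$, and they differ by at most
$\epsilon$ at a boundary point. Thus $\|W-u_0\|_s\le3\epsilon$, which proves
\eqref{eq-step}.

Now let $u_0$ be orbitally sw-stable. Using Lemma~\ref{lem-basic}(c), choose
$\delta$ so that every $u\in B_\delta(u_0)$ satisfies
$e_s(\Phi_tu)\le3\epsilon$ for $t\le T$, and $e_w(\Phi_tu)<\eta$ for all $t$.
By \eqref{eq-step} and induction, $e_s(\Phi_tu)\le3\epsilon$ for all $t$. This
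is orbital ss-stability.

In the asymptotic case, take $u$ so close to $u_0$ that
$e_s(\Phi_tu)<\delta_0$ for all $t$ and $e_w(\Phi_tu)\to0$. For each small
$\epsilon$, \eqref{eq-step} gives $e_s(\Phi_{t+T}u)\le3\epsilon$ for all large
$t$. Hence $e_s(\Phi_tu)\to0$.
\end{proof}

Since $e_w\le e_s$, Theorems~\ref{thm-rigid}(b) and~\ref{thm-converse} together
give the characterisation announced in the introduction.

\begin{thm}\label{thm-iff}
Assume (E2), and let $u_0$ be a regular relative equilibrium. If $n\ge3$,
assume also that $\Gamma u_0$ is thin. The following are equivalent.
\begin{itemize}
\item[(i)] $u_0$ is asymptotically orbitally ss-stable.
\item[(ii)] $u_0$ is asymptotically orbitally sw-stable, and it has limits at
infinity that are attracting equilibria.
\end{itemize}
\end{thm}

\section{Discussion}\label{sec-discuss}

The far field of a pattern is more stable than one might expect from the
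pattern itself. A group orbit, or any other thin set, can absorb a drift of the
core. It cannot absorb independent perturbations at infinitely many sites. This
is why orbital stability becomes ss-stability at infinity, and why attraction
becomes uniform there. It answers the question of asymptotic stability raised
in \cite{AM}, for the strong norm in the Euclidean setting.

Theorem~\ref{thm-iff} is a nonlinear version of the division of the spectrum
into point and essential parts. The classical theory of stability with a
spectral gap treats fronts on the line and localised structures on a stable
uniform background. Among relative equilibria with thin group orbits, these are
the only possibilities for asymptotic orbital stability in the supremum norm.
For any other pattern, convergence requires a restriction on the perturbations,
a weaker norm, or an infinite-dimensional family of modulations as in
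\cite{dR,dRvW}.

Two questions remain. First, the proof of case (T2) uses the fact that
rotations of the plane commute. We do not know whether
Theorem~\ref{thm-generic} holds, with some constant, for the group orbit of an
arbitrary regular pattern when $n\ge3$. Nor do we know whether thinness can be
dropped from Theorem~\ref{thm-iff} in these dimensions. Second,
Theorem~\ref{thm-converse} needs an attracting far field. It would be
interesting to find a converse for a far field that is only stable, such as
that of a spiral. One would expect the direction in which the far field
transports perturbations to enter such a result.

\end{document}
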